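\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{schol}{Scholium}
\newtheorem*{FS}{Theorem (Fujii--Soma)}
\newtheorem*{CCHS}{Theorem (Canary--Culler--Hersonsky--Shalen)}

\theoremstyle{definition}
\newtheorem*{ques}{Question}

\newcommand{\T}{\mathcal T}
\newcommand{\Kn}{\mathfrak K}
\newcommand{\Li}{\mathfrak L}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}

\begin{document}

\title[Totally geodesic boundaries of knot complements are dense]{Totally geodesic boundaries \\ of knot complements are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact orientable $3$--manifold whose boundary is nonempty and contains no spheres. One crossing change turns any knot in $M$ into a hyperbolic knot, of no larger bridge number, whose complement has totally geodesic boundary arbitrarily close to a prescribed point of the Teichm\"uller space of $\partial M$. This answers a question of Kent: the boundaries of knot complements in $M$ are dense, even if we allow only the one-bridge knots in a single homotopy class.
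\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected orientable $3$--manifold whose boundary is nonempty and has no spherical component. Call a link $L$ in $M$ \textit{hyperbolic} if $M-L$, with the tori of $\partial M$ deleted, carries a complete hyperbolic metric of finite volume with totally geodesic boundary. This metric is unique, by Mostow--Prasad rigidity, and so determines a point $\partial(M-L)$ of the Teichm\"uller space $\T(\partial M)$. Here a component of genus at least two receives its induced metric, and a torus receives the shape of its cusp. Let $\partial\Li_M$ be the countable set of points obtained from hyperbolic links, and $\partial\Kn_M$ the subset obtained from knots.

If the $3$--manifold is allowed to vary, every surface can be approximated in this way. Fujii and Soma \cite{fs} proved this for geodesic boundaries, using the circle packings of Brooks \cite{brooks}, and Nimershiem \cite{nim} proved it for cusp shapes. Dang and Purcell \cite{dp} later showed that manifolds of tunnel number one already give a dense set of cusp shapes. The manifolds of Fujii and Soma, on the other hand, have first Betti numbers that grow as the approximation improves. Seeking control of the topology, Kent \cite{kent} fixed a manifold $M$ bounded by a hyperbolic surface and asked the following.

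\begin{ques}[Kent]
Are the sets $\partial\Li_M$ and $\partial\Kn_M$ dense in $\T(\partial M)$?
\end{ques}

The main theorem of \cite{kent} says that any given simple closed curve in $\partial M$ can be made arbitrarily short in $\partial(M-K)$, with the knot $K$ in any given homotopy class. Whitfield \cite{whit} has since proved an analogous result for end-periodic mapping tori, and records density for knot complements as a conjecture.

We show that the answer is yes, and that very little needs to be done to a knot to put the boundary where we want it. A Heegaard surface is assumed to have all of $\partial M$ on one side, which is automatic when $\partial M$ is connected. The other case is treated in the Scholium of Section \ref{proof}.

\begin{thm}\label{main}
Let $X\in\T(\partial M)$ and let $\varepsilon>0$. Every link $L$ in $M$ is carried by a single crossing change to a hyperbolic link $L'$ such that $\partial(M-L')$ is within $\varepsilon$ of $X$. If $L$ is in $b$--bridge position with respect to a Heegaard surface $F$, then $L'$ may be taken to be in $b$--bridge position with respect to $F$.
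\end{thm}

\begin{cor}\label{onebridge}
Fix a Heegaard surface for $M$ and a free homotopy class of loops in $M$. As $K$ ranges over the hyperbolic one-bridge knots in this class, the points $\partial(M-K)$ are dense in $\T(\partial M)$. In particular, $\partial\Kn_M$ and $\partial\Li_M$ are dense.
\end{cor}

Kent's theorem is recovered by choosing an $X$ in which the given curve is short. The number of crossing changes clearly cannot be reduced. Nor, in general, can the bridge number: if $M$ is a handlebody and $F$ is parallel to $\partial M$, no knot lying on $F$ is hyperbolic.

Section \ref{further} contains three further results. The theorem of Fujii and Soma holds among manifolds of the least possible Heegaard genus and first Betti number. Density also holds in every concordance class of links. Finally, if the bridge number is allowed to grow, the boundary can be given an arbitrarily wide collar.

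Here is an outline of the proof. Cut the exterior of $L$ along $F$, and let $W$ be the side containing $\partial M$. We cap off $W$ with manifolds of Fujii and Soma, and deform a hyperbolic structure on the result, keeping the caps rigid, until it reaches the boundary of its deformation space. A theorem of Canary, Culler, Hersonsky and Shalen gives a maximal cusp nearby. We remove the caps and show that a small deformation makes $\partial M$ totally geodesic again. Now $W$ has the geometry we want, with a pants decomposition $P$ of the bridge surface pinched. If a crossing circle on $F$ is twisted many times about $P$, the corresponding crossing change nearly pinches $P$, provided that $P$ can also be pinched on the other side of $F$. We arrange this with a homology argument.

Several of the ideas are borrowed. Changing a knot by regluing along a punctured surface is the method of \cite{kent}. Gluing maximal cusps along thrice-punctured spheres and then filling was used by Cooper, Lackenby and Purcell \cite{clp}, by Purcell and Souto \cite{ps}, and by Dang and Purcell \cite{dp}, whose argument for cusp shapes is the closest to ours. Lemma \ref{straighten} is a soft version of the contraction of skinning maps studied by Thurston and McMullen \cite{mciter}.

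\section{Notation and machinery}

\subsection{Topology}\label{topology}

As in \cite{kent}, $Z\setminus Y$ denotes the result of removing an open regular neighborhood of $Y$ from $Z$.

A \textit{compression body} $V$ is a connected orientable manifold obtained from a product $\partial_-V\times I$ by attaching $1$--handles to $\partial_-V\times\{1\}$, where $\partial_-V$ is a closed surface without spheres. We put $\partial_+V=\partial V-\partial_-V$. A \textit{Heegaard surface} $F$ splits $M$ into a compression body $V$ with $\partial_-V=\partial M$ and a handlebody $V'$. Disjoint arcs in $V$ or $V'$ are \textit{trivial} if they are simultaneously parallel into $F$. A link is in \textit{$b$--bridge position}, $b\geq1$, if it meets each of $V$ and $V'$ in $b$ trivial arcs. Heegaard surfaces exist, and given one, any link can be isotoped into bridge position. A \textit{crossing change} is a homotopy of links with exactly one transverse double point.

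Curves in a surface are simple, essential, nonperipheral, and taken up to isotopy. Two curves \textit{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. We write $T_c$ for the Dehn twist about $c$, and $T_P$ for the product of the twists about the curves of a pants decomposition $P$. We use the standard facts \cite{fm}
\begin{equation}\label{twists}
\psi T_c\psi^{-1}=T_{\psi(c)}\qquad\text{and}\qquad i\big(T_c^{\,j}(p),p\big)=|j|\,i(c,p)^2 ,
\end{equation}
where $\psi$ is any orientation-preserving homeomorphism.

A \textit{pared manifold} $(Z,A)$ consists of a compact oriented irreducible $3$--manifold $Z$ with nonabelian fundamental group and a disjoint union $A\subset\partial Z$ of incompressible annuli and tori, subject to two conditions. Every noncyclic abelian subgroup of $\pi_1Z$ is conjugate into a component of $A$, and every $\pi_1$--injective map $(S^1\times I,S^1\times\partial I)\to(Z,A)$ is homotopic into $A$ as a map of pairs. If $P$ is a system of curves in $\partial Z-A$, then $A\cup P$ stands for the union of $A$ and a regular neighborhood of $P$ in $\partial Z$.

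Maximal cyclic subgroups of a free group are malnormal, which gives the following criterion.
\begin{itemize}
\item[$(*)$] Let $Z$ be a handlebody of genus at least two and $A\subset\partial Z$ a union of disjoint annuli. If their cores generate maximal cyclic subgroups of $\pi_1Z$, no two of them conjugate, then $(Z,A)$ is pared.
\end{itemize}

\subsection{Teichm\"uller space and Kleinian groups}

We regard a point of Teichm\"uller space as a marked hyperbolic metric, or as a marked flat metric up to scale. A marked surface and its mirror image thus define the same point. The Teichm\"uller distance $d$ is half the logarithm of the least dilatation of a map respecting the markings. For a disconnected surface we take the maximum over the components.

By Teichm\"uller's theorem \cite{gard}, the extremal map between two closed hyperbolic surfaces at distance $r$ is unique. Its Beltrami coefficient is $\tanh(r)\,\bar q/|q|$ for some nonzero holomorphic quadratic differential $q$. Moreover, closed balls of the metric $d$ are homeomorphic to closed Euclidean balls.

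If $\Gamma$ is a torsion-free Kleinian group with domain of discontinuity $\Omega$, its \textit{Kleinian manifold} is $(\Hy^3\cup\Omega)/\Gamma$ and its \textit{conformal boundary} is $\Omega/\Gamma$. For a pared manifold $(Z,A)$, let $\GF(Z,A)$ be the set of discrete, faithful, geometrically finite representations $\pi_1Z\to\PSL$ that are induced by an orientation-preserving homeomorphism from $Z-A$ to the Kleinian manifold of the image. Representations are taken up to conjugacy, and convergence means pointwise convergence of suitable conjugates.

We use the following facts, for which see \cite{marden} and \cite{cm}. The set $\GF(Z,A)$ is the quasiconformal deformation space of any of its members. It is open in the space of representations that send the subgroups carried by $A$ to parabolic subgroups. If $\rho_n\to\rho$ in $\GF(Z,A)$, then $\rho_n=u_n\rho u_n^{-1}$ for quasiconformal maps $u_n$ that tend to the identity and whose dilatations tend to one. Finally, relative compact cores are unique, so a geometrically finite manifold having $(Z,A)$ as a relative compact core has its holonomy in $\GF(Z,A)$.

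In particular, the quasi-Fuchsian representations of a closed surface group form an open set, and the two marked surfaces uniformized by such a representation vary continuously. The representation is Fuchsian exactly when these surfaces agree \cite{bers}.

A \textit{geodesic structure} on $(Z,A)$ is a complete hyperbolic metric of finite volume on $Z-A$ with totally geodesic boundary. Suppose that $\rho\in\GF(Z,A)$, that every component of its domain of discontinuity is a round disk, and that its limit set is not a circle. Then its convex core provides a geodesic structure with holonomy $\rho$.

We take the following from \cite{fs}.

\begin{FS}
Let $\Sigma$ be a closed connected orientable surface of genus at least two. The marked boundaries of the compact orientable hyperbolic $3$--manifolds with totally geodesic boundary homeomorphic to $\Sigma$ are dense in $\T(\Sigma)$.
\end{FS}

\subsection{Uniformization and maximal cusps}\label{cusps}

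Thurston's Uniformization Theorem says that $\GF(Z,A)$ is nonempty for every pared manifold with nonempty boundary; see \cite{morgan} and \cite{kap}. A geometrically finite group is a \textit{maximal cusp} if its conformal boundary is a nonempty union of thrice-punctured spheres. A component of the domain of discontinuity that covers a thrice-punctured sphere is a round disk \cite{kms}. So we have the following.
\begin{itemize}
\item[$(**)$] If $(Z,A)$ is pared and $\partial Z-A$ is a nonempty union of pairs of pants, then either $(Z,A)$ has a geodesic structure or it is the product of a pair of pants with an interval.
\end{itemize}

Extending work of McMullen \cite{mccusps}, Canary, Culler, Hersonsky and Shalen \cite{cchs} proved that maximal cusps are dense in the boundary of the quasiconformal deformation space of any geometrically finite hyperbolic $3$--manifold with connected conformal boundary. We use this in the following form.

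\begin{CCHS}
Let $(Z,A)$ be a pared manifold with $\partial Z-A$ nonempty and connected. Let $\rho$ lie in the closure of $\GF(Z,A)$ but not in $\GF(Z,A)$. Then there are pants decompositions $P_n$ of $\partial Z-A$ and representations $\rho_n\in\GF(Z,A\cup P_n)$ that converge to $\rho$.
\end{CCHS}

The topological type asserted here is automatic. If a maximal cusp is the limit of a sequence in $\GF(Z,A)$, its convex core embeds in any geometric limit of the sequence, by Proposition 3.2 of \cite{accs}. Truncated at the cusps, it then pulls back to a relative compact core for late terms of the sequence. This identifies it with $Z$ so that $A$ is part of its parabolic locus.

\subsection{Dehn filling}\label{filling}

Suppose that $(Z,A)$ has a geodesic structure with holonomy $\tau$. Choose some of the tori of $A$, and on each of them a sequence of distinct slopes. Let $Z_n$ be the result of filling along the $n^{\mathrm{th}}$ slopes, pared along the rest of $A$. Then $Z_n$ has a geodesic structure for all large $n$, and the holonomies, composed with $\pi_1Z\to\pi_1Z_n$, converge to $\tau$.

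This is Thurston's Hyperbolic Dehn Filling Theorem \cite{bp}, applied to symmetric fillings of the double of $Z$ along its geodesic boundary. Mostow--Prasad rigidity lets us cut the filled double along a totally geodesic surface, as in the proof of Lemma 2 of \cite{kent}.

\section{Compression bodies}\label{bodies}

Let $V$ be a compression body and let $\alpha$ be a system of $b\geq0$ trivial arcs in $V$. If $b=0$, assume that $V$ is not a product. Put
\[
W=V\setminus\alpha\qquad\text{and}\qquad S=\partial_+V\setminus\partial\alpha ,
\]
and let $A$ be the union of the tori of $\partial_-V$ and the annuli surrounding $\alpha$. Let $\Sigma=\Sigma_1\cup\dots\cup\Sigma_k$ be the union of the remaining components of $\partial_-V$, and let $G_i=\pi_1\Sigma_i$.

The manifold $W$ is a boundary connected sum of at least two pieces of the following kinds:
\begin{itemize}
\item[(a)] the products $\Sigma_i\times I$;
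\item[(b)] products $T\times I$, where $T$ is a torus of $A$;
\item[(c)] solid tori disjoint from $A$;
\item[(d)] solid tori containing one annulus of $A$, which runs once along the core.
\end{itemize}
In particular, each $G_i$ is a proper free factor of $\pi_1W$.

Suppose that a representation $\tau$ of $\pi_1W$ is Fuchsian on each $G_i$, and discrete and faithful on each torus of $A$. It then determines a point $\partial\tau\in\T(\partial_-V)$, which depends continuously on $\tau$.

Our first lemma says that a nearly geodesic boundary can be made geodesic by a small deformation. The point is that the pants decomposition is allowed to vary.

\begin{lem}\label{straighten}
Let $P_n$ be pants decompositions of $S$. Suppose that representations $\rho_n\in\GF(W,A\cup P_n)$ converge to a representation $\rho$ whose restriction to each $G_i$ is Fuchsian. Then, along a subsequence, the pared manifolds $(W,A\cup P_n)$ have geodesic structures whose holonomies converge to $\rho$.
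\end{lem}

\begin{proof}
If $k=0$, the $\rho_n$ are maximal cusps with rank two cusps, and their convex cores will do. So assume that $k\geq1$.

Let $X=(X_1,\dots,X_k)\in\T(\Sigma)$ be the structure determined by $\rho$, and let $\Delta_i$ and $\Delta_i'$ be the two round disks preserved by $\rho(G_i)$. For large $n$ we have $\rho_n=u_{i,n}\,\rho\,u_{i,n}^{-1}$ on $G_i$, where the quasiconformal maps $u_{i,n}$ tend to the identity and their dilatations tend to one. Put $\Delta_{i,n}=u_{i,n}(\Delta_i)$ and $\Delta_{i,n}'=u_{i,n}(\Delta_i')$. One of these two disks is a component of the domain of discontinuity of $\rho_n(\pi_1W)$ that covers $\Sigma_i$ and has stabilizer $\rho_n(G_i)$. After passing to a subsequence and renaming, it is always $\Delta_{i,n}$. The surfaces $\Delta_{i,n}/\rho_n(G_i)$ define points $X^n\in\T(\Sigma)$ that converge to $X$.

Given $Y\in\T(\Sigma)$, lift the Beltrami coefficient of the extremal map $X^n\to Y$ to the disks $\Delta_{i,n}$. Spread it over their translates by $\rho_n(\pi_1W)$, and extend it by zero. Let $f_{n,Y}$ be the quasiconformal map with this coefficient that fixes $0$, $1$ and $\infty$. Its dilatation is $e^{2d(X^n,Y)}$, and
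\[
\rho_{n,Y}=f_{n,Y}\,\rho_n\,f_{n,Y}^{-1}\in\GF(W,A\cup P_n).
\]
The quasi-Fuchsian group $\rho_{n,Y}(G_i)$ uniformizes $Y_i$ on $f_{n,Y}(\Delta_{i,n})$. Let $s_n(Y)\in\T(\Sigma)$ be the point whose $i^{\mathrm{th}}$ coordinate is the surface it uniformizes on $f_{n,Y}(\Delta_{i,n}')$. The continuous map $s_n\colon\T(\Sigma)\to\T(\Sigma)$ is the skinning map.

If $s_n(Y)=Y$, then every $\rho_{n,Y}(G_i)$ is Fuchsian. The conformal boundary of $\rho_{n,Y}$ has at least three components, all covered by round disks, so $\rho_{n,Y}$ is the holonomy of a geodesic structure.

Fix $r>0$ and let $B$ be the closed ball of radius $r$ about $X$. We claim that $s_n(B)\subset B$ for all large $n$. Granting this, Brouwer's theorem gives a fixed point of $s_n$ in $B$. As $r$ is arbitrary, we obtain fixed points $Y^n$ tending to $X$. The maps $f_{n,Y^n}$ then tend to the identity, so $\rho_{n,Y^n}\to\rho$, and the lemma follows.

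Suppose that the claim fails. Along a subsequence, there are points $Y^n\in B$ converging to some $Y$, and an index $i$, such that the $i^{\mathrm{th}}$ coordinate of $s_n(Y^n)$ is farther than $r$ from $X_i$. The maps $f_n=f_{n,Y^n}$ have dilatation at most $e^{2r+o(1)}$, so we may assume that they converge uniformly to an $e^{2r}$--quasiconformal map $f$. Since $f\rho f^{-1}=\lim f_n\rho_nf_n^{-1}$ takes values in $\PSL$, the Beltrami coefficient $\mu$ of $f$ is invariant under all of $\rho(\pi_1W)$. By continuity, $f\rho(G_i)f^{-1}$ uniformizes $Y_i$ on $f(\Delta_i)$, and it uniformizes a surface at distance at least $r$ from $X_i$ on $f(\Delta_i')$.

It follows that $f|_{\Delta_i'}$ covers an extremal map, and so
\[
\mu=\tanh(r)\,\overline{q'}/|q'|\quad\text{on }\Delta_i'
\]
for a nonzero holomorphic quadratic differential $q'$ on $\Delta_i'$. The restriction $f|_{\Delta_i}$ covers an extremal map too. Indeed, the dilatation of $f_n$ on $\Delta_{i,n}$ tends to $e^{2d(X_i,Y_i)}$, and each compact subset of $\Delta_i$ eventually lies in $\Delta_{i,n}$. So
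\[
\mu=t\,\bar q/|q|\quad\text{on }\Delta_i ,
\]
where $t\geq0$ and $q$ is the lift of a nonzero holomorphic quadratic differential on $X_i$. As $X_i$ is closed and of genus at least two, $q$ has zeros, and they accumulate at every point of $\partial\Delta_i$.

For $h\in\pi_1W-G_i$, the disks $\rho_n(h)\Delta_{i,n}$ and $\Delta_{i,n}$ are disjoint, and hence so are $\rho(h)\Delta_i$ and $\Delta_i$. Choose a nontrivial $h$ in a free factor complementary to $G_i$, and let $D=\rho(h)\Delta_i$. Then $D\subset\Delta_i'$. Also $D\neq\Delta_i'$, since otherwise $\rho(h^2)$ would preserve $\Delta_i$. So some point $z$ of the circle $\partial D$ lies in $\Delta_i'$.

Let $q_D$ be the pushforward of $q$ by $\rho(h)$. The invariance of $\mu$ gives
\[
\tanh(r)\,\overline{q'}/|q'|=t\,\overline{q_D}/|q_D|\quad\text{almost everywhere on }D.
\]
So $t>0$, and the meromorphic function $q'/q_D$ is positive almost everywhere, and hence constant. The zeros of $q'$ therefore accumulate at the interior point $z$ of $\Delta_i'$. This forces $q'=0$, a contradiction.
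\end{proof}

\begin{lem}\label{pinch}
Let $X\in\T(\partial_-V)$ and let $\varepsilon>0$. There is a pants decomposition $P$ of $S$ such that $(W,A\cup P)$ has a geodesic structure whose holonomy $\tau$ satisfies $d(\partial\tau,X)<\varepsilon$.
\end{lem}

\begin{proof}
By the theorem of Fujii and Soma, there are compact hyperbolic manifolds $N_i$ with totally geodesic boundary, and identifications $\partial N_i=\Sigma_i$, such that the metric on $\partial N_i$ is within $\varepsilon/2$ of the corresponding coordinate of $X$. Let $\widehat W=W\cup N_1\cup\dots\cup N_k$. Then $\widehat W$ is a boundary connected sum of pieces $Z_1,\dots,Z_m$, with $m\geq2$. Each piece is a copy of some $N_i$ or is of kind (b), (c) or (d). The surface $\partial\widehat W-A$ is the interior of $S$, and so is connected.

Each piece, with its part of $A$ deleted, is a Kleinian manifold. For $N_i$ we use the holonomy of its given metric. For kind (b) we use a lattice of translations with the shape prescribed by $X$, for kind (c) a cyclic loxodromic group, and for kind (d) a cyclic parabolic group. We conjugate by reflections where necessary to match the orientation of $\widehat W$.

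Now form the boundary connected sums geometrically. Remove disjoint embedded half-spaces, bounded at infinity by small round disks in the conformal boundaries, and glue the resulting planes in pairs by isometries. This is Klein combination \cite{maskit}. It yields a representation $\rho_0\in\GF(\widehat W,A)$ whose restriction to each $\pi_1Z_j$ is conjugate to the one just chosen.

Number the pieces so that $Z_m$ is attached last, and write $\pi_1\widehat W=H_1*H_2$ accordingly, with $H_2=\pi_1Z_m$. Pick nontrivial elements $h_1\in H_1$ and $h_2\in H_2$. Choose a path $g_t$ in $\PSL$, starting at the identity, such that $\rho_0(h_1)$ and $g_1\rho_0(h_2)g_1^{-1}$ have a common fixed point in $\widehat\C$. Define
\[
\rho_t=\rho_0\ \text{ on }H_1,\qquad\rho_t=g_t\rho_0g_t^{-1}\ \text{ on }H_2 .
\]
Every $\rho_t$ is parabolic on $A$. The representation $\rho_1$ is not faithful, because it maps the nonabelian free group $\langle h_1,h_2\rangle$ to a solvable group. Since $\GF(\widehat W,A)$ is open, there is a first time at which $\rho_t$ does not lie in it. Let $\rho$ be the representation at that time. It lies in the closure of $\GF(\widehat W,A)$, and it is conjugate to $\rho_0$ on each $\pi_1Z_j$. So $\rho$ is Fuchsian on each $G_i$, and $d(\partial\rho,X)\leq\varepsilon/2$.

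The theorem of Canary, Culler, Hersonsky and Shalen gives pants decompositions $P_n$ of $S$ and representations $\hat\rho_n\in\GF(\widehat W,A\cup P_n)$ converging to $\rho$. We check that the restriction of $\hat\rho_n$ to $\pi_1W$ lies in $\GF(W,A\cup P_n)$ when $n$ is large. It is geometrically finite, being a finitely generated subgroup of a geometrically finite group with nonempty domain of discontinuity; see Proposition 7.1 of \cite{morgan}. For large $n$, each $\hat\rho_n(G_i)$ is quasi-Fuchsian and has no parabolics. Since $\pi_1\widehat W$ is obtained from $\pi_1W$ by amalgamating along the $G_i$, it follows that a parabolic element of $\pi_1W$ is conjugate within $\pi_1W$ into $A\cup P_n$. So $(W,A\cup P_n)$ lifts to a relative compact core of the cover corresponding to $\pi_1W$, as required.

By Lemma \ref{straighten}, infinitely many of the $(W,A\cup P_n)$ have geodesic structures, with holonomies converging to $\rho|_{\pi_1W}$. Take $P=P_n$ for a large such $n$.
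\end{proof}

\section{Twists}

In this section $S$ is a compact connected oriented surface of positive genus with at least two boundary components.

Let $P$ and $Q$ be pants decompositions of $S$, and let $B(P,Q)$ denote the pair
\[
\big(S\times I,\ (\partial S\times I)\cup(P\times\{0\})\cup(Q\times\{1\})\big).
\]
If $P$ and $Q$ have no curve in common, then $B(P,Q)$ is pared by $(*)$. Since $S$ is not a pair of pants, $(**)$ gives it a geodesic structure.

Suppose that $(W,A\cup P)$ and $(W',A'\cup P)$ are pared manifolds, each having a copy of $S$ in its boundary that meets $A$, respectively $A'$, exactly in $\partial S$. For a homeomorphism $\psi$ of $S$ fixing $\partial S$, let $W\cup_\psi W'$ be the result of gluing $x\in S\subset\partial W$ to $\psi(x)\in S\subset\partial W'$. We pare it along $A\cup A'$.

\begin{lem}\label{glue}
Suppose that $(W,A\cup P)$ has a geodesic structure, and that $(W',A'\cup P)$ either has one or is the product of a pair of pants with an interval. Let $c$ be a curve that crosses every curve of $P$, and let $c_n=T_P^n(c)$. Then $W\cup_{T_{c_n}}W'$ has a geodesic structure for all large $n$. On $\pi_1W$, the holonomies converge to that of $(W,A\cup P)$. The same holds on $\pi_1W'$ when $(W',A'\cup P)$ has a geodesic structure.
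\end{lem}

\begin{proof}
By \eqref{twists}, the curve $T_c^{-1}(p)$ crosses $p$ for each $p\in P$, and so does not belong to $P$. Hence $B=B(P,T_c^{-1}(P))$ has a geodesic structure.

Form a manifold $Z$ from $W$, $B$ and $W'$ by gluing along pairs of pants. Attach $S\setminus P\subset\partial W$ to $(S\setminus P)\times\{0\}$ by the identity, and attach $(S\setminus T_c^{-1}(P))\times\{1\}$ to $S\setminus P\subset\partial W'$ by $T_c$. Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry, so the geodesic structures on the pieces fit together to give one on $Z$. If $W'$ is a product of a pair of pants with an interval, we collapse it and glue the two adjacent pairs of pants of $B$ to each other. The manifold $Z$ has a new torus cusp for each curve of $P\times\{0\}$ and each curve of $T_c^{-1}(P)\times\{1\}$.

Since $T_{c_n}=(T_P^nT_c)\,T_P^{-n}$, we have
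\[
W\cup_{T_{c_n}}W'\ \cong\ W\cup_{T_P^{-n}}(S\times I)\cup_{T_P^nT_c}W' .
\]
The maps $T_P^{\pm n}$ are supported near $P$. So the right hand side is obtained from $Z$ by filling each new cusp along a slope $\pm1/n$, measured in the framing given by $S$. The lemma now follows from Section \ref{filling}.
\end{proof}

The same lemma lets us change the pinched curves with little effect on the geometry.

\begin{lem}\label{replace}
Suppose that $(W,A\cup P)$ has a geodesic structure with holonomy $\tau$, and let $c$ and $c_n$ be as in Lemma \ref{glue}. Let $Q$ be a pants decomposition of $S$ with no curve in common with $P$. Then $(W,A\cup T_{c_n}^{-1}(Q))$ has a geodesic structure for all large $n$, and the holonomies converge to $\tau$.
\end{lem}

\begin{proof}
Apply Lemma \ref{glue} with $B(P,Q)$ as the second pared manifold. Absorbing $S\times I$ into a collar identifies the glued manifold with $(W,A\cup T_{c_n}^{-1}(Q))$.
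\end{proof}

Finally, we need pants decompositions that can be pinched in a handlebody for purely homological reasons.

\begin{lem}\label{homology}
Let $V'$ be a handlebody of genus $g\geq1$ and let $\alpha'$ be a system of $b\geq1$ trivial arcs in it. Let $W'=V'\setminus\alpha'$, let $A'$ be the annuli surrounding $\alpha'$, and let $S=\partial V'\setminus\partial\alpha'$. There is a pants decomposition $Q$ of $S$ such that $(W',A'\cup\psi(Q))$ is pared for every homeomorphism $\psi$ of $S$ that acts trivially on $H_1(S;\Z)$.
\end{lem}

\begin{proof}
Let $\ell=g+b$. Let $E$ be a disk with $\ell$ holes, with outer boundary $d_0$ and inner boundary curves $d_1,\dots,d_\ell$. We may identify $W'$ with $E\times I$ so that $A'=(d_1\cup\dots\cup d_b)\times I$. Let $Q$ consist of
\begin{itemize}
\item the curves $d_j\times\{1/2\}$, for $j=0$ and $b<j\leq\ell$;
\item nested curves in $E\times\{0\}$ enclosing the holes $1,\dots,j$, for $2\leq j\leq\ell-1$;
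\item nested curves in $E\times\{1\}$ enclosing the holes $2,\dots,j$, for $3\leq j\leq\ell$.
\end{itemize}
This is a pants decomposition of $S$. In the basis $d_1,\dots,d_\ell$ of $H_1(W';\Z)$, the curves of $Q$ and the cores of $A'$, suitably oriented, are distinct nonzero vectors with entries $0$ and $1$. So their classes are primitive and pairwise linearly independent.

The curves of $\psi(Q)$ have the same classes as those of $Q$. Hence they and the cores of $A'$ generate maximal cyclic subgroups of $\pi_1W'$, no two of them conjugate, and $(*)$ applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $L$ is in $b$--bridge position with respect to a Heegaard surface $F$, which splits $M$ into $V\supset\partial M$ and $V'$. The genus of $F$ is positive, since $\partial M$ is nonempty and contains no spheres. Let $S=F\setminus L$. Let $(W,A)$ be the exterior of $L\cap V$ in $V$, as in Section \ref{bodies}, and let $(W',A')$ be the exterior of $L\cap V'$ in $V'$, as in Lemma \ref{homology}. The exterior of $L$ is $W\cup_{\mathrm{id}}W'$.

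Call a curve in $S$ a \textit{crossing curve} if it bounds a disk in $F$ that meets $L$ in exactly two points. Homeomorphisms of $S$ take crossing curves to crossing curves. Given finitely many curves, there is a crossing curve that crosses them all: apply a high power of a pseudo-Anosov homeomorphism to any crossing curve. A crossing curve separates $S$, so the twist about it acts trivially on $H_1(S;\Z)$.

Let $e$ be a crossing curve, bounding the disk $D\subset F$. The twist $T_e$ is isotopic to the identity by an isotopy of $F$ supported in a slightly larger disk. Running this isotopy through a collar of $F$ in $V'$ gives a homeomorphism $V\cup_{T_e}V'\to M$ that is the identity on $V$ and preserves $V'$. It identifies $W\cup_{T_e}W'$ with the exterior of the link $L_e$ obtained from $L$ by putting a full twist in the two strands through $D$. So $L_e$ is in $b$--bridge position with respect to $F$, it differs from $L$ by one crossing change, and the marking of $\partial M$ is unchanged. We must find a suitable $e$.

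By Lemma \ref{pinch}, there is a pants decomposition $P$ of $S$ such that $(W,A\cup P)$ has a geodesic structure with holonomy $\tau$ and $d(\partial\tau,X)<\varepsilon$.

Let $Q_0$ be the pants decomposition of Lemma \ref{homology}, and let $c$ be a crossing curve that crosses every curve of $P$ and of $Q_0$. For each $q\in Q_0$, the curves $T_c^{\,j}(q)$ are pairwise distinct, by \eqref{twists}. So for large $j$ the decomposition $Q=T_c^{\,j}(Q_0)$ has no curve in common with $P$. Let $c_n=T_P^n(c)$. By Lemma \ref{replace}, we may fix an $n$ so large that, with
\[
P_1=T_{c_n}^{-1}(Q)=T_{c_n}^{-1}T_c^{\,j}(Q_0),
\]
the pared manifold $(W,A\cup P_1)$ has a geodesic structure with holonomy $\tau_1$ and $d(\partial\tau_1,X)<\varepsilon$.

Both $c$ and $c_n$ are crossing curves, so $T_{c_n}^{-1}T_c^{\,j}$ acts trivially on $H_1(S;\Z)$. By Lemma \ref{homology}, the pair $(W',A'\cup P_1)$ is pared. By $(**)$, it has a geodesic structure or is the product of a pair of pants with an interval.

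Now let $e$ be a crossing curve that crosses every curve of $P_1$, and let $e_m=T_{P_1}^m(e)$. By Lemma \ref{glue}, the link $L_{e_m}$ is hyperbolic for all large $m$, and the holonomies of the complements converge to $\tau_1$ on $\pi_1W$. So $\partial(M-L_{e_m})$ tends to $\partial\tau_1$, and we take $L'=L_{e_m}$ with $m$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{onebridge}]
The map $\pi_1F\to\pi_1M$ is onto, so the given class is represented by a loop $\gamma$ in $F$. Start with a trivial knot in one-bridge position. In a collar of $F$, insert the braid that drags one of its two strands around $\gamma$. The result is a one-bridge knot in the given class. Apply Theorem \ref{main} to it.
\end{proof}

\begin{schol}
Suppose instead that $F$ splits $M$ into two compression bodies that both meet $\partial M$. Then Theorem \ref{main} holds for $F$ with two crossing changes in place of one, and Corollary \ref{onebridge} holds as stated.
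\end{schol}

\begin{proof}
Lemma \ref{pinch} now applies to both sides. It gives pants decompositions $P$ for $W$ and $P'$ for $W'$, with geodesic structures within $\varepsilon$ of the respective parts of $X$.

We may assume that $P$ and $P'$ have no curve in common. Indeed, Lemma \ref{replace} lets us replace $P'$ by $T_{c_n}^{-1}(Q)$ for large $n$, where $Q$ shares no curve with $P'$, the curve $c$ crosses all of $P'$, and $c_n=T_{P'}^n(c)$. Each $q\in Q$ crosses a curve of $P'$, so $i(T_{c_n}^{-1}(q),q)=i(c_n,q)^2$ tends to infinity. Thus $T_{c_n}^{-1}(q)$ eventually avoids $P$.

Lemma \ref{replace}, applied to $W$ with $Q=P'$, now gives a crossing curve $e$ such that $(W,A\cup T_e^{-1}(P'))$ has a geodesic structure within $\varepsilon$ of its part of $X$. Change the identification of $S$ with its copy in $\partial W$ by $T_e$, and apply Lemma \ref{glue} along $P'$. We obtain a crossing curve $e'$ such that $W\cup_{T_{e'}T_e}W'$ has a geodesic structure within $\varepsilon$ of $X$. This is the exterior of a $b$--bridge link that differs from $L$ by two crossing changes. The corollary follows as before.
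\end{proof}

\section{Genus, concordance, and collars}\label{further}

Let $N$ be a compact orientable hyperbolic $3$--manifold with connected totally geodesic boundary of genus $g$. Its first Betti number is at least $g$. Its Heegaard genus is at least $g+1$, as $N$ is not a handlebody. Both bounds are attained on a dense set. The analogous statement about Heegaard genus for cusp shapes is Theorem 1.1 of \cite{dp}.

\begin{cor}\label{genus}
Let $\Sigma$ be a closed connected orientable surface of genus $g\geq2$. Consider the compact hyperbolic $3$--manifolds with totally geodesic boundary $\Sigma$ that have Heegaard genus $g+1$ and the integral homology of a handlebody of genus $g$. Their boundaries are dense in the moduli space of $\Sigma$.
\end{cor}

\begin{proof}
Let $M$ be a handlebody of genus $g$, with $F$ parallel to $\partial M$. By Corollary \ref{onebridge}, there is a null-homotopic one-bridge hyperbolic knot $K$ with $\partial(M-K)$ close to any given point. For large $n$, the manifold $M_n$ obtained by $1/n$ surgery on $K$ is hyperbolic with totally geodesic boundary close to the same point, by Section \ref{filling}. It has the homology of $M$, since $K$ is null-homologous.

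Let $\alpha'=K\cap V'$. The manifold $V'\setminus\alpha'$ is a handlebody of genus $g+1$. The rest of $M$ is the boundary connected sum of $\Sigma\times I$ and a solid torus with core $K$, and it remains a compression body after the surgery. So $M_n$ has a Heegaard surface of genus $g+1$.
\end{proof}

We turn to concordance. Myers \cite{myers} proved that every link in a compact connected orientable $3$--manifold with no spherical boundary component is concordant to a link whose exterior is hyperbolic, with its nontoral boundary totally geodesic. We can prescribe that boundary to any accuracy. The twisting along annuli in the proof also appears in \cite{kent} and \cite{ps}.

\begin{thm}\label{concordance}
Let $X\in\T(\partial M)$ and let $\varepsilon>0$. Every link $L$ in $M$ is concordant to a hyperbolic link $L'$ such that $\partial(M-L')$ is within $\varepsilon$ of $X$.
\end{thm}

\begin{proof}
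Choose a Heegaard surface $F$ for which $V$ is not a product. Isotope $L$ into the handlebody $V'$ and off a collar $F\times[0,1]\subset V'$ of $F=F\times\{0\}$. Lemma \ref{pinch}, with $b=0$, gives a pants decomposition $P$ of $F$ and a geodesic structure on $(V,A\cup P)$ within $\varepsilon$ of $X$.

Let $P^+=P\times\{1/2\}$. By Myers' theorem, $L$ is concordant in $V'\setminus P^+$ to a link $J$ such that $U=V'\setminus(P^+\cup J)$ is hyperbolic with $F$ totally geodesic. In particular, $U$ is acylindrical with incompressible boundary. So it is pared along $P$ together with its boundary tori, and $(**)$ gives this pared manifold a geodesic structure. Gluing it to $(V,A\cup P)$ along the pairs of pants, we find that $P\cup P^+\cup J$ is a hyperbolic link in $M$, with boundary within $\varepsilon$ of $X$.

Perform $1/n$ surgery on each curve of $P$ and $-1/n$ surgery on each curve of $P^+$, in the surface framings. The result is homeomorphic to $M$ by a homeomorphism that is the identity away from the annuli $P\times[0,1/2]$, and hence on $L$ and on $\partial M$. Let $J_n\subset M$ be the image of $J$. The concordance from $L$ to $J$ misses $(P\cup P^+)\times I$, so it gives a concordance from $L$ to $J_n$. By Section \ref{filling}, we may take $L'=J_n$ with $n$ large.
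\end{proof}

Our last result is a counterpart, for geodesic boundaries, of the construction by Purcell and Souto \cite{ps} of knot complements containing large embedded balls.

\begin{thm}\label{collars}
In Theorem \ref{concordance}, and in the first assertion of Theorem \ref{main}, the link $L'$ may be chosen so that the totally geodesic boundary of $M-L'$ has an embedded collar of width $1/\varepsilon$.
\end{thm}

\begin{proof}
Choose $\delta>0$ so that $\log\coth(\delta/2)>2/\varepsilon$. Let $\tau$ be a representation of $\pi_1W$ that is Fuchsian on each $G_i$. Call $\tau$ \textit{$\delta$--dense} if, for each $i$, one of the two disks preserved by $\tau(G_i)$ has the following property: each of its points is at hyperbolic distance less than $\delta$ from a loxodromic fixed point of $\tau(\pi_1W)$ lying in that disk. As $\Sigma_i$ is compact, finitely many $G_i$--orbits of fixed points suffice. So the condition is open among such representations.

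Return to the proof of Lemma \ref{pinch}. Having chosen the $N_i$, choose a finite $\delta/2$--dense subset of the conformal boundary of each. About these points, choose disjoint embedded round disks of radius less than $\delta/2$. Stabilize $F$ until $W$ has more summands of kind (c) than there are disks. In the Klein combination, attach one such summand along each disk, and use one of the others as $Z_m$.

Each lift of one of our disks then contains the fixed points of a loxodromic element of $\rho_0(H_1\cap\pi_1W)$. Since $\rho=\rho_0$ on $H_1$, the restriction of $\rho$ to $\pi_1W$ is $\delta$--dense. Every later step in the proofs of Theorems \ref{main} and \ref{concordance} changes the representation of $\pi_1W$ by as little as we please. So we may assume that the holonomy of $M-L'$ is $\delta$--dense on $\pi_1W$.

The universal cover of $M-L'$ is a convex subset of $\Hy^3$ bounded by planes. Let $\Pi$ be the plane stabilized by $G_i$, and let $\Delta'$ be the disk at infinity on the side of $\Pi$ containing the limit set. Any other boundary plane cuts off a round disk in $\Delta'$ that misses the limit set, and so has hyperbolic radius at most $\delta$. A plane over a disk of hyperbolic radius $r$ is at distance $\log\coth(r/2)$ from $\Pi$. Distinct boundary planes are therefore more than $2/\varepsilon$ apart, and the collar embeds.
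\end{proof}

These results determine the closure of $\partial\Kn_M$, but they do not say which countably many points belong to it. That question is left open. Our argument is also not effective: it gives no bound, in terms of $\varepsilon$, on the volume of $M-L'$.

\end{document}
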